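\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Blocks for queer Lie superalgebras]{Classification of atypical blocks of
category $\mathcal{O}$ for queer Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

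\begin{abstract}
We classify, up to equivalence compatible with parity change, the atypical
blocks with integer or half-integer weights of category $\mathcal{O}$ for the
queer Lie superalgebras $\mathfrak{q}(n)$. Such a block determines $n$, and it
determines its central character up to an automorphism of $\mathfrak{q}(n)$.
We also classify the Euler forms of these blocks and, for half-integer weights,
their derived categories. The main step is to show that any derived
equivalence permutes the classes of Verma modules up to sign. No knowledge of
the irreducible characters is required.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s0}

A basic question about category $\cO$ is which of its blocks are equivalent.
For a semi-simple Lie algebra, Soergel \cite{So} proved that a block depends
only on the integral Weyl group and the stabilizer of a dominant weight, so
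there are finitely many possibilities. The classification was completed by
Coulembier \cite{Co}. Blocks of finite dimensional modules over
$\mathfrak{gl}(m|n)$ are similarly insensitive to the central character: they
depend only on the degree of atypicality, see \cite{BS}.

Category $\cO$ for Lie superalgebras behaves differently. Coulembier and
Serganova \cite{CS} observed that a general linear superalgebra may have
infinitely many inequivalent blocks. Brundan and Goodwin \cite{BG} used Cartan
matrices of projective-injective modules to obtain necessary conditions for two
blocks of $\mathfrak{gl}(m|n)$ to be equivalent, and posed classification
conjectures.

The subject of this article is the queer Lie superalgebra $\fq(n)$. By Chen's
reduction \cite{Ch}, its category $\cO$ is governed by blocks of three types.
Those of type $A$ are blocks for general linear superalgebras, see \cite{BD1}.
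The remaining two types consist of modules with integer and with half-integer
weights. Their atypical blocks are hard to describe. The original character
conjectures from \cite{Br2,CKW} fail because of examples found by Tsuchioka,
and the correction established in \cite{BD2} for half-integer weights comes
with no elementary algorithm. Mazorchuk and Miemietz \cite{MM} studied these
blocks through Serre functors on perfect complexes. We show that the Euler form
on perfect complexes already suffices to tell the blocks apart.

Let $\II$ be $\ZZ$ or $\frac12+\ZZ$. The \emph{core} of $\lambda\in\II^n$ is
the sequence $\gamma=(\gamma_b)$, indexed by positive $b\in\II$, where
\[
\gamma_b=\#\{i:\lambda_i=b\}-\#\{i:\lambda_i=-b\}.
\]
It encodes the central character. We denote the corresponding block for
$\fq(n)$ by $\cO(\II,n,\gamma)$ and set $|\gamma|=\sum_b|\gamma_b|$. The block
is \emph{atypical} if $n-|\gamma|\geq2$. Its Cartan matrix, in which a simple
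module is identified with its parity change, is symmetric. The free abelian
group with this Gram matrix will be called the \emph{Cartan lattice}. We write
$\Pi$ for the parity change functor.

In the following two theorems $\cB=\cO(\II,n,\gamma)$ and
$\cB'=\cO(\II',n',\gamma')$ are atypical blocks. Our main result is the
following.

\begin{theorem}\label{tmain}
The following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{m1} There is an equivalence $\cB\to\cB'$ commuting with $\Pi$.
\item\label{m2} The Cartan matrices of $\cB$ and $\cB'$ coincide after a
relabelling of the simple modules.
\item\label{m3} We have $\II=\II'$, $n=n'$ and $\gamma'=\pm\gamma$.
\end{enumerate}
\end{theorem}

Thus the only coincidences between atypical blocks come from an automorphism of
$\fq(n)$. By contrast, the finite dimensional modules in a half-integer block
are described by an arc algebra which depends only on the degree of
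atypicality, see \cite{BD2}. Derived categories are less rigid than abelian
ones.

\begin{theorem}\label{tder}
Consider the following conditions.
\begin{enumerate}[$($a$)$]
\item\label{d1} There is a triangle equivalence $\cD^b(\cB)\to\cD^b(\cB')$
commuting with $\Pi$.
\item\label{d2} The Cartan lattices of $\cB$ and $\cB'$ are isometric.
\item\label{d3} We have $\II=\II'$, $n=n'$, and the nonzero numbers
$|\gamma_b|$ and $|\gamma'_b|$ form the same multiset.
\end{enumerate}
Then \eqref{d1}$\Rightarrow$\eqref{d2}$\Leftrightarrow$\eqref{d3}. If
$\II=\frac12+\ZZ$, then all three conditions are equivalent. Moreover, any
equivalence as in \eqref{d1} sends the class of each Verma module to plus or
minus the class of a Verma module, in the Grothendieck group modulo parity
change.
\end{theorem}

We do not prove \eqref{d3}$\Rightarrow$\eqref{d1} for integer weights, see
Conjecture~\ref{conj}. Typical blocks are not classified here; for regular
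strongly typical ones see \cite{FM}.

Both theorems rest on a reconstruction argument. BGG reciprocity embeds the
Cartan lattice into a Hilbert space with an orthogonal basis given by Verma
modules. We show that the image spans the traceless tensors for an orthogonal
or symplectic form of infinite rank. This span is dense, and the classes of
Verma modules can be recognized in the dual lattice. The linear relations
between these classes then determine a configuration of lines in the set of
weights. Incidences between the lines give Theorem~\ref{tder}. The
indecomposable projective modules determine, in addition, the order of the
points on each line, and this gives Theorem~\ref{tmain}.

The use of tensor space as a model for the Grothendieck group is due to Brundan
\cite{Br2} and to Cheng, Kwon and Wang \cite{CKW}. For $\mathfrak{gl}(m|n)$,
the span of projective modules is identified with the socle of a mixed tensor
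space in \cite{HPS}, and Proposition~\ref{ptrace} below is a queer counterpart
of this.

The article is organized as follows. Section~\ref{s1} contains preliminaries on
category $\cO$ and its Serre functor. In Section~\ref{s2} we determine the
Cartan lattice and recover the Verma modules from it. In Section~\ref{s3} we
recover the lines. The two theorems are proved in Section~\ref{s4}, and
Section~\ref{s5} illustrates them for $\fq(3)$ and $\fq(4)$.

\section{Category $\cO$ and its Serre functor}\label{s1}

\subsection{Conventions}\label{s1.1}

We work over $\CC$. All modules are supermodules, all morphisms are even and
all functors are $\CC$-linear. A functor $\mathrm{F}$ \emph{commutes with
$\Pi$} if $\mathrm{F}\Pi\cong\Pi\mathrm{F}$. In characters, multiplicities and
Grothendieck groups we identify $X$ with $\Pi X$, unless stated otherwise.

Both the even and the odd part of $\fg=\fq(n)$ are copies of the space of
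$n\times n$ matrices. The bracket of two odd matrices is their anticommutator,
and the other brackets are commutators. Fix the standard decomposition
$\fg=\fn^-\oplus\fh\oplus\fn^+$, with positive roots
$\varepsilon_i-\varepsilon_j$ for $i<j$, and the usual partial order on
$\fh_0^*=\CC^n$. Category $\cO$ consists of finitely generated $\fg$-modules
which are $\fh_0$-diagonalizable and locally $\fn^+$-finite. Its objects have
finite length, and it has enough projectives and injectives, see \cite{MM}.

Let $z(\mu)$ be the number of zero entries of $\mu\in\CC^n$. Put $d(\mu)=1$ if
$n-z(\mu)$ is even and $d(\mu)=2$ otherwise. Up to parity change there is a
unique simple $\fh$-module $V(\mu)$ of weight $\mu$. It satisfies
\begin{equation}\label{edim}
(\dim V(\mu))^2=d(\mu)\,2^{n-z(\mu)},
\end{equation}
and $V(\mu)\cong\Pi V(\mu)$ if and only if $d(\mu)=2$. Its projective cover
$\widehat V(\mu)$ among $\fh_0$-diagonalizable modules has length
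$2^{z(\mu)}$.

Inducing $V(\mu)$ and $\widehat V(\mu)$ from $\fh\oplus\fn^+$, we obtain the
Verma module $M(\mu)$ and the standard module $\widehat M(\mu)$. Let $L(\mu)$
be the simple top of $M(\mu)$, and let $P(\mu)$ be the projective cover of
$L(\mu)$. We have
\[
\ch M(\mu)=\dim V(\mu)\,e^\mu D,\qquad\text{where}\quad
D=\prod_{\alpha>0}\frac{1+e^{-\alpha}}{1-e^{-\alpha}}.
\]
The characters of the modules $L(\mu)$ are linearly independent.

\subsection{Blocks}\label{s1.2}

Two weights in $\II^n$ have the same central character if and only if they have
the same core, see \cite{Se,Br2,CKW}. Let $\Lambda=\Lambda(\II,n,\gamma)$ be
the set of weights with core $\gamma$, assumed to be nonempty. The \emph{block}
$\cB=\cO(\II,n,\gamma)$ is the direct summand of $\cO$ whose simple objects are
$L(\lambda)$ and $\Pi L(\lambda)$ for $\lambda\in\Lambda$. Write
\[
n=|\gamma|+2k+\epsilon,\qquad\epsilon\in\{0,1\}.
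\]
Then $\cB$ is atypical if and only if $k\geq1$. For $\mu\in\Lambda$ we have
$z(\mu)\equiv\epsilon\pmod 2$, so $d=d(\mu)$ is constant on $\Lambda$.

An \emph{opposite pair} of $\mu$ is a two-element set of positions $\{i,j\}$
with $\mu_i+\mu_j=0$. Every $\mu\in\Lambda$ has $k$ disjoint opposite pairs.
Objects attached to a second block $\cB'$ will carry a prime.

\subsection{Projective modules}\label{s1.3}

We use BGG reciprocity in the following form, see \cite{Br1}: for
$\lambda\in\Lambda$, the module $P(\lambda)$ has a finite filtration by
standard modules and
\[
(P(\lambda):\widehat M(\mu))=[M(\mu):L(\lambda)].
\]
This number is $1$ for $\mu=\lambda$, and it vanishes unless $\mu\geq\lambda$.

Let $\ell^2(\Lambda)$ be the real Hilbert space with orthonormal basis
$\{e^\mu:\mu\in\Lambda\}$. We view its elements as functions on $\Lambda$. For
a projective $P\in\cB$ and for $\mu\in\Lambda$ set
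\[
f_P=\sum_{\nu\in\Lambda}(P:\widehat M(\nu))\,2^{z(\nu)/2}e^\nu,
\qquad u_\mu=2^{-z(\mu)/2}e^\mu.
\]
From \eqref{edim} and reciprocity we obtain
\begin{equation}\label{echar}
\ch P=\sqrt{2^nd}\;f_P\,D,\qquad \ch M(\mu)=\sqrt{2^nd}\;u_\mu D,
\end{equation}
and
\begin{equation}\label{epair}
(f_{P(\lambda)},u_\mu)=[M(\mu):L(\lambda)],\qquad
(f_{P(\lambda)},f_P)=[P:L(\lambda)].
\end{equation}
The vectors $f_{P(\lambda)}$ are linearly independent by triangularity. Hence
the Cartan lattice of $\cB$ is
\[
K=\bigoplus_{\lambda\in\Lambda}\ZZ f_{P(\lambda)}\subset\ell^2(\Lambda).
\]

\subsection{Serre functors and perfect complexes}\label{s1.4}

An object of $\cD^b(\cB)$ is \emph{perfect} if it is isomorphic to a bounded
complex of projective modules. Since $\cB$ may have infinitely many simple
objects, we need to check that this notion is intrinsic. We use the following
variant of Happel's criterion \cite{Ha}.

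\begin{lemma}\label{lperf}
An object $X\in\cD^b(\cB)$ is perfect if and only if the functor
$\Hom(X,{}_-)^*$ on $\cD^b(\cB)$ is representable.
\end{lemma}

\begin{proof}
The Nakayama functor $\mathrm N$ sends a projective module $P$ to an injective
module, and $\Hom(P,{}_-)^*\cong\Hom({}_-,\mathrm NP)$ naturally in $P$.
Applied termwise to a bounded complex of projectives, it produces a
representing object. This is the Serre functor of \cite[Section~2]{MM}.

Conversely, let $Z\in\cD^b(\cB)$ be a representing object. For every simple $L$
we have $\Hom(X,L[i])^*\cong\Hom(L[i],Z)$. As $Z$ is bounded, this vanishes for
all $i$ larger than a constant independent of $L$. Hence the minimal projective
resolution of $X$ is bounded.
\end{proof}

\begin{corollary}\label{cperf}
A triangle equivalence $\cD^b(\cB)\to\cD^b(\cB')$ commuting with $\Pi$ induces
an isometry $K\to K'$. Moreover, it preserves the pairing
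$([P(\lambda)],[X])\mapsto[X:L(\lambda)]$ between the Cartan lattice and the
Grothendieck group.
\end{corollary}

\begin{proof}
We have $d=2$ if and only if $\Pi$ acts trivially on the ordinary Grothendieck
group of $\cD^b(\cB)$. Hence $d=d'$. By Lemma~\ref{lperf}, the equivalence
restricts to an equivalence between the categories of perfect complexes, whose
Grothendieck groups modulo $\Pi$ are $K$ and $K'$. Both the form on $K$ and the
pairing are given, for $Y$ perfect, by
\[
(Y,X)\mapsto\frac1d\sum_i(-1)^i\dim\Hom\big(Y,(X\oplus\Pi X)[i]\big).\qedhere
\]
\end{proof}

\section{The Cartan lattice}\label{s2}

\subsection{Lines}\label{s2.1}

Let $\{i,j\}$, where $i<j$, be an opposite pair of $\mu\in\Lambda$. For
$a\in\II$, let $\mu^a$ be obtained from $\mu$ by putting $a$ in position $i$
and $-a$ in position $j$. The set
\[
l=\{\mu^a:a\in\II\}\subset\Lambda
\]
is called a \emph{line}. Deleting positions $i$ and $j$ gives an element of
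$\Lambda(\II,n-2,\gamma)$, called the \emph{base} of $l$. We have
$\mu^a<\mu^{a+1}$, and two distinct points of $l$ differ exactly in positions
$i$ and $j$.

Put $\eta(a)=(-1)^{\lfloor a\rfloor}$. Let $r_l$ be the function on $\Lambda$
which has value $\eta(a)$ at $\mu^a$ and vanishes outside $l$. A finitely
supported function $f:\Lambda\to\RR$ is \emph{traceless} if
$\sum_\nu r_l(\nu)f(\nu)=0$ for every line $l$. Denote by $T$ the space of
traceless functions.

\subsection{Splitting the character of a Verma module}\label{s2.2}

In this subsection arbitrary complex weights are allowed. For basic classical
Lie superalgebras, modules like those in the next lemma were constructed by
Musson \cite{Mu}.

\begin{lemma}\label{lhalf}
Let $\alpha=\varepsilon_i-\varepsilon_j$, where $i<j$, and let $\mu\in\CC^n$
satisfy $\mu_i+\mu_j=0$. Then
\[
\chi_\alpha(\mu):=\frac{2^n\,e^\mu D}{1+e^{-\alpha}}
\]
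is the character of a module in $\cO$.
\end{lemma}

\begin{proof}
Assume first that $\alpha=\varepsilon_1-\varepsilon_2$. Let
$\mathfrak{sq}(2)\subset\fq(2)$ be spanned by the even part and the odd
matrices of trace zero. The anticommutator of two $2\times2$ matrices of trace
zero is scalar. Scalar matrices annihilate the $\mathfrak{gl}_2$-Verma module
of highest weight $(\mu_1,-\mu_1)$, so it becomes an $\mathfrak{sq}(2)$-module
on which the odd part acts by zero. The induced $\fq(2)$-module has character
$2e^{(\mu_1,\mu_2)}/(1-e^{-\alpha})$. Tensor it with two-dimensional
$\fq(1)$-modules of weights $\mu_3,\dots,\mu_n$ and apply parabolic induction.
The result has character $\frac12\chi_\alpha(\mu)$, and we take two copies.

Next assume that $\mu$ is \emph{generic}, meaning that $\mu_p-\mu_q\notin\ZZ$
for all $p\neq q$. For a simple reflection $s$, there is a twisting functor
$\mathrm T_s$ on $\cO$ which commutes with restriction to
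$\fg_0=\mathfrak{gl}_n$, see \cite[Section~5]{CM}. If $X\in\cO$ has generic
weights, then its restriction to $\fg_0$ is a direct sum of Verma modules. In
this case $\mathrm T_sX$ is obtained by localizing $X$ at the even negative
root vector of $s$, factoring out $X$, and twisting by $s$. Viewing characters
as exponentials times rational functions, we get
$\ch\mathrm T_sX=-s(\ch X)$. Since $s(D)=-D$, we have
\[
-s(\chi_\alpha(\mu))=\chi_{s\alpha}(s\mu)\qquad\text{whenever }s\alpha>0.
\]
Every positive root can be reached from $\varepsilon_1-\varepsilon_2$ by simple
reflections without leaving the set of positive roots. This proves the lemma
for generic $\mu$.

Finally, let $\mu$ be arbitrary. For $\nu\in\CC^n$, let $\widetilde M(\nu)$ be
the $\fg$-module induced from the one-dimensional $\fh_0\oplus\fn^+$-module of
weight $\nu$. If $\nu_i+\nu_j=0$, then
\begin{equation}\label{esplit}
\ch\widetilde M(\nu)=2^ne^\nu D=\chi_\alpha(\nu)+\chi_\alpha(\nu-\alpha).
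\end{equation}
By the PBW theorem, all $\widetilde M(\nu)$ are realized on the same space
$U(\fn^-)\otimes\bigwedge\fh_1$, with action depending polynomially on $\nu$.
This space is graded by the root lattice and by parity, with finite dimensional
components.

Choose generic weights $\nu_t$ on the hyperplane $\nu_i+\nu_j=0$ which converge
to $\mu$, and a composition series of each $\widetilde M(\nu_t)$. The lengths
are bounded, since the restriction to $\fg_0$ is a sum of $2^{n(n+1)/2}$ simple
Verma modules. By the generic case, \eqref{esplit} and the linear independence
of simple characters, $\chi_\alpha(\nu_t)$ is the sum of the characters of some
of the subquotients in this series.

Passing to a subsequence, we may assume that the length of the series and the
positions of these subquotients do not depend on $t$. By compactness of
Grassmannians and a diagonal argument, we may also assume that each term of the
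series converges in each graded component. The limits form a chain of
submodules of $\widetilde M(\mu)$. The direct sum of its subquotients in the
chosen positions has character $\chi_\alpha(\mu)$.
\end{proof}

\begin{corollary}\label{cline}
Let $\lambda\in\Lambda$, $f=f_{P(\lambda)}$, and let $\{\mu^a:a\in\II\}$ be a
line.
\begin{enumerate}[$($a$)$]
\item\label{cl1} We have $\sum_a\eta(a)f(\mu^a)=0$.
\item\label{cl2} If $f(\mu^a)\neq0$, then $f(\mu^{a-1})\neq0$ or
$f(\mu^{a+1})\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $y_a\geq0$ be the multiplicity of $L(\lambda)$ in a module with character
$\chi_\alpha(\mu^a)$, where $\alpha=\mu^{a+1}-\mu^a$. By \eqref{echar},
\eqref{epair} and \eqref{esplit},
\[
\sqrt{2^n/d}\;f(\mu^a)=[\widetilde M(\mu^a):L(\lambda)]=y_a+y_{a-1}.
\]
As $f$ has finite support, almost all $y_a$ vanish. Both claims follow.
\end{proof}

\subsection{Traceless tensors}\label{s2.3}

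\begin{proposition}\label{ptrace}
The real span of $K$ is $T$. Moreover,
\[
K=T\cap\bigoplus_{\mu\in\Lambda}\ZZ\,2^{z(\mu)/2}e^\mu.
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cline}\eqref{cl1}, we have $K\subset T$. To show that $K$
spans $T$, we consider all cores for the given $\II$ and $n$ simultaneously.

Let $E$ be the real vector space with basis $\{v_a:a\in\II\}$ and bilinear form
$\beta(v_a,v_b)=\eta(a)\delta_{a,-b}$. This form is symmetric for $\II=\ZZ$ and
skew-symmetric otherwise. Identify $e^\mu$ with
$v_{\mu_1}\otimes\dots\otimes v_{\mu_n}$. Then the direct sum of the spaces $T$
over all cores is the common kernel of all contractions
$E^{\otimes n}\to E^{\otimes(n-2)}$ defined by $\beta$. Let
$S\subset E^{\otimes n}$ be the span of all $f_P$.

Tensoring with the natural $\fg$-module preserves projectivity and multiplies
characters by $2\sum_ie^{\varepsilon_i}$. Replacing an entry $a$ by $a+1$ and
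replacing an entry $b$ by $b+1$ have the same effect on the core if and only if
$b\in\{a,-a-1\}$. Projecting to blocks and using \eqref{echar}, we see that $S$
is stable under the operators
\[
X_a:\quad v_a\mapsto v_{a+1},\quad v_{-a-1}\mapsto v_{-a}.
\]
Here $X_a$ kills the other basis vectors and acts on $E^{\otimes n}$ by the
Leibniz rule. Using the dual of the natural module, we see that $S$ is also
stable under the transposes of these operators.

For a large $r\in\II$, let $E_r$ be spanned by the $v_a$ with $|a|\leq r$. The
$X_a$ with $-r\leq a<r$ and their transposes are, up to scalars, Chevalley
generators of the split orthogonal or symplectic Lie algebra of $(E_r,\beta)$.
By Weyl's theorem \cite[Section~10.2]{GW}, if the rank of this Lie algebra is
at least $n$, then the traceless tensors in $E_r^{\otimes n}$ form a direct sum
of simple modules whose highest weights are partitions of $n$. A vector of such
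a weight is a combination of $e^\mu$ with all $\mu_i>0$.

If all $\mu_i$ are positive, then the weights with the same core as $\mu$ are
the permutations of $\mu$. There are finitely many of them, so $e^\mu\in S$ by
triangularity. Therefore $S$ contains all traceless tensors, which proves the
first claim.

For the second claim, let $f=\sum_\lambda c_\lambda f_{P(\lambda)}\in T$, where
the sum is finite. If $f\notin K$, choose a minimal $\lambda$ with
$c_\lambda\notin\ZZ$. By triangularity, the coefficient of
$2^{z(\lambda)/2}e^\lambda$ in $f$ is not an integer.
\end{proof}

\begin{lemma}\label{lweak}
For every $\mu\in\Lambda$, the vector $2^{z(\mu)/2}e^\mu$ is the weak limit in
$\ell^2(\Lambda)$ of a sequence of elements of $K$. In particular, $T$ is dense
in $\ell^2(\Lambda)$.
\end{lemma}

\begin{proof}
For each opposite pair $i<j$ of $\mu$ choose $t_{ij}\in\II$. Take these numbers
pairwise distinct and larger than all $|\mu_p|$. Start with the vectors
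$x_p=v_{\mu_p}$. For each opposite pair $i<j$, add $v_{t_{ij}}$ to $x_i$ and
$-\eta(\mu_i)\eta(t_{ij})v_{-t_{ij}}$ to $x_j$. Then $\beta(x_p,x_q)=0$ for all
$p<q$. Hence the component $f$ of $x_1\otimes\dots\otimes x_n$ with core
$\gamma$ belongs to $T$.

We have $f(\mu)=1$. At any other $\nu\in\supp f$ we have $f(\nu)=\pm1$, the
number $z(\mu)-z(\nu)$ is even and non-negative, and some entry of $\nu$ is of
the form $\pm t_{ij}$. By Proposition~\ref{ptrace}, $2^{z(\mu)/2}f\in K$. As
all $t_{ij}$ tend to infinity, these vectors have bounded norm and converge
pointwise to $2^{z(\mu)/2}e^\mu$. This gives the first claim. It follows that a
vector orthogonal to $T$ is zero.
\end{proof}

\subsection{Recovering Verma modules}\label{s2.4}

\begin{proposition}\label{pverma}
Let $\Phi:K\to K'$ be a bijective isometry. Then there is a bijection
$\sigma:\Lambda\to\Lambda'$ with $z(\sigma\mu)=z(\mu)$ for all $\mu$, such that
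$\Phi$ is the restriction of a map of the form $e^\mu\mapsto\pm e^{\sigma\mu}$.
This map sends $T$ onto $T'$.
\end{proposition}

\begin{proof}
By Proposition~\ref{ptrace} and Lemma~\ref{lweak}, $\Phi$ extends to an
isometry of $\ell^2(\Lambda)$ onto $\ell^2(\Lambda')$ which sends $T$ onto
$T'$. It maps
\[
K^\#=\{x\in\ell^2(\Lambda):(x,K)\subset\ZZ\}
\]
onto $(K')^\#$. By \eqref{epair}, all $u_\mu$ belong to $K^\#$. Conversely, if
$x\in K^\#$, then $2^{z(\mu)/2}x(\mu)$ is a limit of integers by
Lemma~\ref{lweak}, and hence is an integer. As $x$ is square summable and
$z(\mu)\leq n$, the support of $x$ is finite. Thus
$K^\#=\bigoplus_\mu\ZZ u_\mu$.

We finish with the standard argument on orthogonal decompositions of lattices,
see \cite{Kn}. Call a nonzero $x\in K^\#$ \emph{indecomposable} if it cannot be
written as $y+y'$ with nonzero $y,y'\in K^\#$ and $(y,y')\geq0$. Since the
$u_\mu$ are orthogonal, the indecomposable vectors are exactly the
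$\pm u_\mu$. Hence $\Phi(u_\mu)=\pm u_{\sigma\mu}$ for a bijection $\sigma$.
Comparing norms gives $z(\sigma\mu)=z(\mu)$.
\end{proof}

\section{Recovering the lines}\label{s3}

\subsection{Cubes}\label{s3.1}

A weight $\mu\in\Lambda$ is called \emph{plain} if it has exactly $k$ opposite
pairs. These pairs are then disjoint. Replacing the entries in one of them by
$(t,-t)$, where $|t|$ is large, gives another plain weight.

Fix $k$ disjoint pairs of positions, two distinct values of the form $(a,-a)$
for each pair, and the entries in all remaining positions. Choosing one of the
two values independently for each pair gives $2^k$ weights. If they all belong
to $\Lambda$ and are plain, we call this set a \emph{cube}.

\begin{lemma}\label{lcube}
The support of a nonzero $f\in T$ has at least $2^k$ elements. The supports
with exactly $2^k$ elements are precisely the cubes.
\end{lemma}

\begin{proof}
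A line which meets a cube runs along one of its $k$ pairs. So the cube is the
support of a traceless function, namely the tensor product of the vectors
$\eta(a)v_a\otimes v_{-a}-\eta(a')v_{a'}\otimes v_{-a'}$ for its $k$ pairs and
of basis vectors in the remaining positions.

For the other assertions we use induction on $k$. If $k=0$, then all weights
are plain and there is nothing to prove. Let $k\geq1$, and let $i<j$ be an
opposite pair of some weight in $\supp f$. Let $f_a$ be the coefficient of
$v_a\otimes v_{-a}$ in positions $i,j$ of $f$. This is a traceless function on
$\Lambda(\II,n-2,\gamma)$, and $\sum_a\eta(a)f_a=0$. Hence at least two of the
$f_a$ are nonzero, and $|\supp f|\geq2^k$ by induction.

Assume that equality holds. Then $\{i,j\}$ is an opposite pair of every weight
in $\supp f$, exactly two of the $f_a$ are nonzero, and these two have the same
support. By induction, this support is a cube.

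It remains to check that each $\nu\in\supp f$ is plain. If not, then $\nu$ has
an opposite pair containing exactly one of $i$ and $j$. As $f$ is traceless,
the corresponding line through $\nu$ contains another point of $\supp f$. This
point differs from $\nu$ in exactly one of the positions $i$ and $j$, so
$\{i,j\}$ is not an opposite pair for it. This is a contradiction.
\end{proof}

\subsection{Good lines}\label{s3.2}

A line is called \emph{good} if it contains a plain weight. This holds if and
only if its base is plain, and then all but finitely many of its points are
plain.

\begin{proposition}\label{pgood}
In the situation of Proposition~\ref{pverma} we have $k=k'$. Moreover, $\sigma$
induces bijections between the sets of plain weights and between the sets of
good lines.
\end{proposition}

\begin{proof}
By Lemma~\ref{lcube}, $k=k'$ and $\sigma$ induces a bijection between the sets
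of cubes. The plain weights are exactly those which lie in a cube.

We claim that distinct plain weights $\mu$ and $\nu$ lie on a common line if
and only if $\{\mu,\nu\}=C_1\cap C_2$ for some cubes $C_1$ and $C_2$, possibly
equal. If they lie on a line, complete them to a cube by choosing a large
second value for each of the other $k-1$ pairs. Two disjoint sets of choices
give $C_1$ and $C_2$. Conversely, every cube containing $\mu$ is built on the
$k$ opposite pairs of $\mu$. If it also contains $\nu$, and $\nu$ differs from
$\mu$ in $m$ of these pairs, then it contains all $2^m$ weights obtained by
mixing the values of $\mu$ and $\nu$. So $C_1\cap C_2=\{\mu,\nu\}$ forces
$m=1$.

Let $\mu$ and $\nu$ be distinct plain points of a line $l$. A point on another
line through $\mu$, different from $\mu$, differs from $\nu$ in four positions.
Hence the remaining plain points of $l$ are exactly the plain weights collinear
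with both $\mu$ and $\nu$. We obtain a bijection $l\mapsto l'$ between the sets
of good lines such that $\sigma$ maps the plain points of $l$ onto those of
$l'$.

Transport $r_l$ along $e^\mu\mapsto\pm e^{\sigma\mu}$. The result is a function
$\psi$ on $\Lambda'$ which annihilates $T'$. Its support $\sigma(l)$ differs
from $l'$ by a finite set. Given two plain points of $l'$, choose a cube
containing them whose other points lie outside $\sigma(l)\cup l'$. Pairing
$\psi$ and $r_{l'}$ with the traceless function supported on this cube shows
that $\psi/r_{l'}$ takes the same value $c\neq0$ at both points. Therefore
$\psi-cr_{l'}$ has finite support. It annihilates $T'$, so it is zero by
Lemma~\ref{lweak}. Thus $\sigma(l)=l'$.
\end{proof}

\subsection{Valencies}\label{s3.3}

The \emph{valency} of a weight is the number of good lines containing it.

\begin{lemma}\label{lval}
Let $\{\mu^a:a\in\II\}$ be a good line with base $w$. Let $a\neq0$ and $b=|a|$.
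\begin{enumerate}[$($a$)$]
\item\label{v1} If $\gamma_b\neq0$, then $\mu^a$ is not plain and has valency
$|\gamma_b|+1$.
\item\label{v2} If $\gamma_b=0$ and $b$ occurs in $w$, then $\mu^a$ is not
plain and has valency $4$.
\item\label{v3} In all other cases $\mu^a$ is plain.
\end{enumerate}
In cases \eqref{v1} and \eqref{v2}, the good lines through $\mu^a$ correspond
to its opposite pairs with entries $\pm b$.
\end{lemma}

\begin{proof}
The opposite pairs of $w$ are disjoint. Hence in case \eqref{v1} the word $w$
has $|\gamma_b|$ entries of absolute value $b$, all of the same sign. In case
\eqref{v2} it has one entry $b$ and one entry $-b$. In case \eqref{v3} it has
neither, so $\mu^a$ is plain.

In the first two cases $\mu^a$ has $|\gamma_b|+1$ and $4$ opposite pairs with
entries $\pm b$, respectively, and some of them intersect. Deleting any one of
these pairs leaves a permutation of $w$, which is plain. Deleting any other
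opposite pair leaves a word with intersecting opposite pairs, which is not
plain.
\end{proof}

\section{Classification of blocks}\label{s4}

\subsection{Proof of Theorem~\ref{tder}}\label{s4.1}

The implication \eqref{d1}$\Rightarrow$\eqref{d2} is Corollary~\ref{cperf}. A
class in the Grothendieck group is determined by its pairing with $K$. By
\eqref{epair}, pairing with $[M(\mu)]$ is the scalar product with $u_\mu$.
Hence Corollary~\ref{cperf} and Proposition~\ref{pverma} show that $[M(\mu)]$
is sent to $\pm[M(\sigma\mu)]$. This proves the last claim of the theorem.

Assume \eqref{d2}, and let $\sigma$ be as in Proposition~\ref{pverma}. As $\cB$
is atypical, $z$ vanishes identically on $\Lambda$ if and only if
$\II=\frac12+\ZZ$. Hence $\II=\II'$. The parity of $z$ gives
$\epsilon=\epsilon'$, and $k=k'$ by Proposition~\ref{pgood}.

Choose a good line $l$ whose base has exactly $\epsilon$ zeros. Since $\sigma$
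preserves $z$, the good line $\sigma(l)$ has the same property. The points of
$l$ with $z=\epsilon$ are the $\mu^a$ with $a\neq0$. By Lemma~\ref{lval}, the
valencies of the non-plain points among them form the multiset consisting of
\begin{itemize}
\item two copies of $|\gamma_b|+1$ for each $b$ with $\gamma_b\neq0$;
\item $2(k-1)$ further copies of $4$.
\end{itemize}
By Proposition~\ref{pgood}, $\sigma(l)$ gives the same multiset. Hence the
nonzero $|\gamma_b|$ and $|\gamma'_b|$ form the same multiset. In particular,
$n=|\gamma|+2k+\epsilon=n'$. This proves \eqref{d3}.

Assume \eqref{d3}. There is a permutation $\pi$ of $\II$, moving finitely many
elements and satisfying $\pi(-a)=-\pi(a)$, which maps $\Lambda$ onto $\Lambda'$
when applied to all entries. Define a linear automorphism of $E$ by
\[
v_b\mapsto v_{\pi(b)},\qquad
v_{-b}\mapsto\eta(b)\eta(\pi(b))\,v_{-\pi(b)}\qquad(b>0),
\]
and by $v_0\mapsto v_0$ if $\II=\ZZ$. It preserves $\beta$. Its $n$-th tensor
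power is a signed permutation of the $e^\mu$ which preserves $z$ and maps $T$
onto $T'$. By Proposition~\ref{ptrace}, it maps $K$ onto $K'$. This proves
\eqref{d2}.

Finally, assume \eqref{d3} and $\II=\frac12+\ZZ$. We combine two known results.
Brundan and Davidson \cite[Section~3]{BD2} construct an integrable categorical
action of $\mathfrak{sp}_{2\infty}$ on a category
$\bigoplus_\gamma\mathcal A_\gamma$, whose weight subcategories have the
following property. For even $n$ we have
$\cO(\II,n,\gamma)=\mathcal A_\gamma\oplus\Pi\mathcal A_\gamma$. For odd $n$
the same holds for the Clifford twist of $\cO(\II,n,\gamma)$, so that the block
itself is equivalent to $\mathcal A_\gamma$, with $\Pi\cong\mathrm{Id}$.

By the theorem of Chuang and Rouquier \cite[Theorem~6.4]{CR}, see also
\cite{Ro}, weight subcategories whose weights are conjugate under the Weyl
group have equivalent bounded derived categories. The Weyl group of
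$\mathfrak{sp}_{2\infty}$ consists of all finitary signed permutations. Hence
$\cD^b(\mathcal A_\gamma)\simeq\cD^b(\mathcal A_{\gamma'})$, which gives
\eqref{d1}. \qed

\subsection{The order on a line}\label{s4.2}

Assume condition \eqref{m2} of Theorem~\ref{tmain}. It gives an isometry
$K\to K'$ which sends each $f_{P(\lambda)}$ to some $f_{P(\lambda')}$. Let
$\sigma$ be the associated bijection. Then
\begin{equation}\label{esupp}
\sigma(\supp f_{P(\lambda)})=\supp f_{P(\lambda')}.
\end{equation}
By Theorem~\ref{tder}, we have $\II=\II'$ and $n=n'$.

\begin{lemma}\label{lorder}
Let $\{\mu^a:a\in\II\}$ be a good line and $\{\nu^a:a\in\II\}$ its image under
$\sigma$. If $\gamma\neq0$, then either $\sigma(\mu^a)=\nu^a$ for all $a$, or
$\sigma(\mu^a)=\nu^{-a}$ for all $a$.
\end{lemma}

\begin{proof}
Define a permutation $\tau$ of $\II$ by $\sigma(\mu^{\tau(a)})=\nu^a$. Fix $a$
and put $\lambda=\mu^{\tau(a)}$. By \eqref{esupp}, $\nu^a$ lies in the support
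of $f_{P(\lambda')}$. By Corollary~\ref{cline}\eqref{cl2}, so does $\nu^{a-1}$
or $\nu^{a+1}$. All weights in the support of $f_{P(\lambda)}$ are at least
$\lambda$. Therefore
\[
\tau(a-1)>\tau(a)\quad\text{or}\quad\tau(a+1)>\tau(a).
\]
So the sequence $\tau(a)$ has no local maximum. Such a sequence is either
monotone or attains a global minimum. The latter is impossible, since $\tau$
maps onto $\II$. Hence $\tau(a)=c\pm a$ for a constant $c$.

By Lemma~\ref{lval}, on each of the two lines the set of parameters of
non-plain points is finite and symmetric about $0$. These sets are nonempty
because $\gamma\neq0$, and $\tau$ maps one onto the other. Hence $c=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{tmain}}\label{s4.3}

The implication \eqref{m1}$\Rightarrow$\eqref{m2} is clear. The map given by
$A\mapsto-A^t$ on even matrices and by $B\mapsto\sqrt{-1}\,B^t$ on odd matrices
is an automorphism of $\fq(n)$. After conjugation by the longest permutation,
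it preserves the triangular decomposition and acts on weights by
$\lambda\mapsto(-\lambda_n,\dots,-\lambda_1)$. Twisting modules by it proves
\eqref{m3}$\Rightarrow$\eqref{m1}.

Assume \eqref{m2} and keep the notation of Subsection~\ref{s4.2}. If
$\gamma=0$, then $\gamma'=0$ by Theorem~\ref{tder}. So assume $\gamma\neq0$.

A good line has two \emph{rays}, namely $\{\mu^a:a>0\}$ and $\{\mu^a:a<0\}$. We
call $|a|$ the \emph{height} of $\mu^a$ on its ray. By Lemma~\ref{lorder},
$\sigma$ induces a bijection between the sets of rays which preserves heights.

By Lemma~\ref{lval}, if $\gamma_b\neq0$, then the point of height $b$ on every
ray is non-plain and has valency $|\gamma_b|+1$. If $\gamma_b=0$, then this
point is plain on any ray whose base avoids $b$, and such rays exist. Hence
\begin{equation}\label{eabs}
|\gamma_b|=|\gamma'_b|\qquad\text{for all }b.
\end{equation}

It remains to compare signs. Take $b\neq c$ such that $x=|\gamma_b|$ and
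$y=|\gamma_c|$ are nonzero. Let $\Gamma_{b,c}$ be the graph whose vertices are
the rays, two rays being adjacent if they have the same point of height $b$ or
the same point of height $c$. Then $\sigma$ induces an isomorphism
$\Gamma_{b,c}\cong\Gamma'_{b,c}$.

Encode a ray by a word of length $n$, with a symbol $+$ in the position of the
positive varying entry, a symbol $-$ in the position of the negative one, and
the base in the other positions. By Lemma~\ref{lval}, the other rays with the
same point of height $b$ are obtained as follows:
\begin{itemize}
\item if $\gamma_b>0$, exchange $+$ with one of the $x$ entries $b$;
\item if $\gamma_b<0$, exchange $-$ with one of the $x$ entries $-b$.
\end{itemize}
The same rule applies to $c$.

If $\gamma_b\gamma_c<0$, the two kinds of moves act on disjoint sets of
positions. Then every connected component of $\Gamma_{b,c}$ has $(x+1)(y+1)$
vertices. If $\gamma_b\gamma_c>0$, then one symbol can be exchanged with any of
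$x+y$ entries, and such moves produce all rearrangements of these $x+y+1$
letters. In this case the number of vertices in every component is
\[
\frac{(x+y+1)!}{x!\,y!}=(x+y+1)\binom{x+y}{x}>(y+1)(x+1).
\]
Hence $\gamma_b\gamma_c$ and $\gamma'_b\gamma'_c$ have the same sign. Together
with \eqref{eabs}, this gives $\gamma'=\pm\gamma$. \qed

\subsection{An application and a conjecture}\label{s4.4}

Here all equivalences are assumed to commute with $\Pi$. Let $p(m)$ be the
number of partitions of $m$.

\begin{corollary}\label{ccount}
For $n\geq3$ and either choice of $\II$, the superalgebra $\fq(n)$ has
infinitely many pairwise inequivalent atypical blocks. Its atypical
half-integer blocks fall into exactly $\sum_{1\leq k\leq n/2}p(n-2k)$ derived
equivalence classes.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{tmain} to the cores with a single
nonzero term $\gamma_b=n-2$, for varying $b$. The second claim follows from
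Theorem~\ref{tder}, as $\epsilon=0$ for half-integer weights.
\end{proof}

For integer weights, Theorem~\ref{tder} leaves one implication open.

\begin{conjecture}\label{conj}
{\rm Condition \eqref{d3} of Theorem~\ref{tder} implies condition \eqref{d1}
also for $\II=\ZZ$.}
\end{conjecture}

The natural candidates for the required equivalences are Rickard complexes of
translation functors, with the odd complex of \cite{BK} responsible for changes
of sign.

\section{Examples for $\fq(3)$ and $\fq(4)$}\label{s5}

\subsection{The position of the core}\label{s5.1}

Let $n=3$, and let $\gamma_b=1$ be the only nonzero term of $\gamma$. Then
$\Lambda$ is the union of the three lines
\[
(a,-a,b),\qquad(a,b,-a),\qquad(b,a,-a),\qquad a\in\II.
\]
They meet pairwise at the three permutations of $(b,b,-b)$, and so form a
triangle. The Cartan lattice detects this triangle, but it does not depend on
$b$. The Cartan matrix also detects the $2b-1$ points in the interior of each
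side. For half-integer $b$, these blocks are all derived equivalent and no two
of them are equivalent.

\subsection{The signs of the core}\label{s5.2}

Let $n=4$ and $b\neq c$. Compare the two cores whose nonzero terms are
$(\gamma_b,\gamma_c)=(1,1)$ and $(\gamma_b,\gamma_c)=(1,-1)$. Each block has
$12$ lines, and on every line the non-plain points occur at $a=\pm b,\pm c$ and
have valency $2$. However, the graph $\Gamma_{b,c}$ on the $24$ rays is a union
of four hexagons in the first case and of six squares in the second. So the
blocks are not equivalent, although their Cartan lattices are isometric.

\end{document}
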